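# A Short Proof of Brown's Distance Formula for Relatively Compact Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a $C^*$-algebra. L. G. Brown computed the distance from a projection $p$ in $A^{**}$ to the relatively compact projections in terms of an invariant $\alpha(p)$, and showed that the approximating projections can be taken open or closed when $p$ is. We derive these results together from one elementary lemma on the range projection of $bp$, where $b\in A$. The proof needs neither semicontinuity theory, nor the classification of pairs of projections, nor Akemann's theorems on compactness and majorization.

**Mathematics Subject Classification.** Primary 46L05, Secondary 47C15.

## §1. Introduction

Let $A$ be a $C^*$-algebra with state space $S(A)$, and let $Q(A)$ be the weak\* compact set of positive functionals of norm at most $1$. To a projection $p$ in $A^{**}$ we attach the sets
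$$F(p)=\{\varphi\in Q(A):\varphi(1-p)=0\},\qquad S(p)=F(p)\cap S(A).$$
The *open* projections are the supports of hereditary $C^*$-subalgebras of $A$, and the *closed* projections are their complements. By Effros [8], closedness of $p$ is equivalent to weak\* closedness of $F(p)$. One calls $p$ *compact* when $S(p)$ is weak\* closed, and *relatively compact* when the least closed projection $\overline p$ above $p$ is compact. We write $RC$, $ORC$ and $CRC$ for the sets of relatively compact, open relatively compact, and compact projections.

For $p\ne0$, Brown [5] defines
$$\alpha(p)=\inf\{\|a\|: a\in A_{sa},\ p\le pap\},$$
with $\inf\emptyset=\infty$, and he sets $\alpha(0)=1$. We say that $\alpha(p)$ is *attained* if some $a\in A_{sa}$ with $p\le pap$ has norm $\alpha(p)$. His main result is the norm distance formula (1) below, with its complements (2) and (3) [5, Theorems 2.2, 2.6 and 2.1].

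1. $\operatorname{dist}(p,RC)=[1-\alpha(p)^{-1}]^{1/2}$.
2. This number equals $\operatorname{dist}(p,ORC)$ for open $p$, and $\operatorname{dist}(p,CRC)$ for closed $p$. The last distance is attained whenever $\alpha(p)$ is.
3. $\alpha(p)=1$ exactly when some element of $A_{sa}$ majorizes $p$.

In [5] these have three separate proofs. Statement (1) is deduced from Dixmier's classification of pairs of projections [7] and from Akemann's theorem [2] that $q\in RC$ if and only if $q\le a\le1$ for some $a\in A_{sa}$. Statement (2) requires a second construction, an operator matrix inequality, and results of [4] on spectral projections of semicontinuous elements. Statement (3) rests on a majorization theorem of Akemann [1, Theorem 1.2].

We use none of these. Besides Effros's criterion, which is also part of the background of [5], we need only textbook facts. The starting point is that $[1-\alpha(p)^{-1}]^{1/2}$ is the infimum of $\|p-bp\|$ over the positive contractions $b$ in $A$. If $\|p-bp\|<1$, then $b$ maps the range of $p$ onto a closed subspace, and the projection $q$ onto that subspace satisfies $\|p-q\|\le\|p-bp\|$. If $p$ is closed, $q$ is compact because $S(q)$ is a continuous image of a compact set.

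Several ingredients have earlier sources. Moving $p$ by an element of $A$ whose spectrum has been cut off near $0$ is Brown's idea: he uses the range projection of $a^{1/2}p$ in [5, Theorem 2.6]. He also relates $\alpha(p)$ to approximate identities and states [5, 2.8 and 2.9] and applies Dini's theorem [5, 5.1]. The quantity $\|x-xb\|$ is the basic tool of Bice and Vignati [3], and the infimum just mentioned appears in their treatment of compact projections. Lemma 2.2(a) belongs to the classical theory of the gap between subspaces (see [9]). The series in Theorem 2.5 is a simple form of the iteration behind Cohen's factorization theorem [6]. All the theorems below are Brown's, and only the proofs are offered as new.

Section 2 proves (1), (2) and (3). Section 3, which is independent of it, shortens the proof of one further theorem of [5]. Section 4 contains two remarks.

## §2. $\alpha(p)$ and the Distance Formula

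Let $A^{**}$ act on the Hilbert space $H$ of the universal representation of $A$. Every positive functional on $A$ has the form $\omega_v=(\,\cdot\,v,v)$ with $v\in H$, and $\|\omega_v\|=\|v\|^2$. Thus
$$F(p)=\{\omega_v: v\in pH,\ \|v\|\le1\},\qquad S(p)=\{\omega_v: v\in pH,\ \|v\|=1\}.$$
A compact projection $r$ is closed, since $F(r)=\{0\}\cup[0,1]S(r)$. Any projection $q\le r$ is then relatively compact, since $S(\overline q)=F(\overline q)\cap S(r)$.

Let $P=\{b\in A:0\le b\le1\}$, fix an increasing approximate identity $(e_i)$ in $P$, and put
$$\delta(p)=\inf_{b\in P}\|p-bp\|.$$

**Lemma 2.1.** *$\delta(p)^2=1-\alpha(p)^{-1}$. If $\alpha(p)$ is attained, so is the infimum defining $\delta(p)$.*

*Proof.* We may assume $p\neq0$. If $a\in A_{sa}$ and $pap\ge p$, then $a'=a_+/\|a\|$ lies in $P$ and $pa'p\ge\|a\|^{-1}p$. Conversely, if $a\in P$ and $pap\ge tp$ with $t>0$, then $\alpha(p)\le t^{-1}$. Hence
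$$\alpha(p)^{-1}=\sup\{t\ge0: pap\ge tp\text{ for some }a\in P\},$$
and the supremum is attained if $\alpha(p)$ is. The equation $1-a=(1-b)^2$ defines a bijection $a\leftrightarrow b$ of $P$, under which $pap\ge tp$ becomes $\|p-bp\|^2\le1-t$. ∎

**Lemma 2.2.** *Suppose $b\in P$ and $c=\|p-bp\|<1$. Let $q\in A^{**}$ be the range projection of $bp$.*

*(a) $\|p-q\|\le c$.*

*(b) If $p$ is open, so is $q$.*

*(c) If $p$ is closed, then $q$ is compact.*

*Proof.* For $v\in pH$ we have $\|v-bv\|\le c\|v\|$, so $\|bv\|\ge(1-c)\|v\|$. Therefore $bpH$ is closed and equals $qH$.

(a) Let $0\ne v\in pH$ and $w=bv$, and let $\theta$ be the angle between the lines $\mathbb Cv$ and $\mathbb Cw$. Then
$$\frac{\operatorname{dist}(w,\mathbb Cv)}{\|w\|}=\sin\theta=\frac{\operatorname{dist}(v,\mathbb Cw)}{\|v\|}\le c.$$
Hence $\|(1-p)q\|\le c$ and $\|p(1-q)\|=\|(1-q)p\|\le c$. Since $p-q=p(1-q)-(1-p)q$, every $u\in H$ satisfies
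$$\|(p-q)u\|^2=\|p(1-q)u\|^2+\|(1-p)qu\|^2\le c^2\|(1-q)u\|^2+c^2\|qu\|^2=c^2\|u\|^2.$$

(b) Let $p$ be the support of the hereditary subalgebra $B$. Then $qH$ is the closed span of $bBH$, so $v\perp qH$ if and only if $x^*bv=0$ for all $x\in B$. Thus
$$F(1-q)=\{\varphi\in Q(A):\varphi(bxx^*b)=0\text{ for all }x\in B\},$$
which is weak\* closed.

(c) The set
$$K=\{\omega_v: v\in pH,\ \|bv\|=1\}=\{\varphi\in(1-c)^{-2}F(p):\varphi(b^2)=1\}$$
is weak\* compact, because $F(p)$ is. The weak\* continuous map $\varphi\mapsto\varphi(b\,\cdot\,b)$ sends $\omega_v$ to $\omega_{bv}$, so it carries $K$ onto $S(q)$. ∎

**Theorem 2.3.** *Every projection $p$ in $A^{**}$ satisfies*
$$\operatorname{dist}(p,RC)=[1-\alpha(p)^{-1}]^{1/2}.$$
*One may replace $RC$ by $ORC$ if $p$ is open, and by $CRC$ if $p$ is closed. If $p$ is closed and $\alpha(p)$ is attained, then $\operatorname{dist}(p,CRC)$ is attained.*

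*Proof.* By Lemma 2.1, the right side is $\delta(p)$.

1. *Lower bound.* Let $q\in RC$. On the compact set $S(\overline q)$ the continuous functions $\varphi\mapsto\varphi(e_i)$ increase to $1$, and they do so uniformly by Dini's theorem. For unit vectors $v\in qH$ we have $\|v-e_iv\|^2\le1-\omega_v(e_i)$, so $\|q-e_iq\|\to0$. Therefore
$$\delta(p)\le\|(1-e_i)p\|\le\|p-q\|+\|q-e_iq\|\longrightarrow\|p-q\|.$$
Since $ORC$ and $CRC$ are contained in $RC$, all three distances are at least $\delta(p)$.

2. *Upper bound.* If $\delta(p)=1$, use the projection $0\in ORC\cap CRC$. Otherwise, take any $b\in P$ with $c=\|p-bp\|<1$. For closed $p$, Lemma 2.2 gives a compact projection within $c$ of $p$. Taking the infimum over $b$, or a minimizing $b$ when $\alpha(p)$ is attained, proves the assertions about $CRC$.

   For arbitrary $p$, let $0<\varepsilon<1-c$ and apply Lemma 2.2 to $(b-\varepsilon)_+$, which is within $\varepsilon$ of $b$. The resulting projection $q$ satisfies $\|p-q\|\le c+\varepsilon$, and it is open if $p$ is. It lies under the spectral projection $r=E_{[\varepsilon,1]}(b)$. With $g(t)=\min(t/\varepsilon,1)$, the space $rH$ consists of the vectors fixed by $g(b)\in P$, so
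   $$S(r)=\{\varphi\in Q(A):\varphi(g(b))=1\}.$$
   Thus $r$ is compact and $q\in RC$. Now let $\varepsilon\to0$ and take the infimum over $b$. ∎

**Corollary 2.4.** *The norm closure of $RC$ is $\{p:\alpha(p)=1\}$, and the open projections in this set are norm limits from $ORC$. Also, $\operatorname{dist}(p,RC)<1$ if and only if $\alpha(p)<\infty$.*

**Theorem 2.5.** *A projection $p$ in $A^{**}$ is majorized by an element of $A_{sa}$ if and only if $\alpha(p)=1$.*

*Proof.* By Lemma 2.1, $\alpha(p)=1$ means $\delta(p)=0$. If $p\le a\in A_{sa}$, then
$$\|p-e_ip\|^2=\|(1-e_i)p(1-e_i)\|\le\|(1-e_i)a(1-e_i)\|\to0,$$
so $\delta(p)=0$.

Conversely, suppose $\delta(p)=0$. The set
$$J=\{x\in A^{**}:\|x-e_ix\|\to0\}$$
is a norm closed subspace containing $AA^{**}$, so it contains $p$. Put $x_0=p$. Given $x_n\in J$, choose $b_n$ among the $e_i$ so that $x_{n+1}=x_n-b_nx_n$ has norm at most $2^{-n-1}$. Then $x_{n+1}\in J$, and the process continues. Telescoping gives $p=\sum_{n\ge0}b_nx_n$, and taking adjoints gives $p=\sum_{n\ge0}x_n^*b_n$. By the Cauchy–Schwarz inequality, for $v\in H$,
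$$\|pv\|^2\le\Big(\sum_{n\ge0}2^{-n}\|b_nv\|\Big)^2\le2\sum_{n\ge0}2^{-n}\|b_nv\|^2.$$
That is, $p\le\sum_{n\ge0}2^{1-n}b_n^2\in A$. ∎

## §3. Closed Subprojections of Open Projections

The next result is [5, Theorem 5.4]. It is proved there from a non-commutative Urysohn lemma and a recursive reduction to separable algebras. Neither is necessary.

**Theorem 3.1.** *Let $q$ be an open projection with $\alpha(q)<\infty$. Then every closed projection $p\le q$ is compact.*

*Proof.* Choose $a\in A_{sa}$ with $qaq\ge q$. Let $(f_j)$ be an increasing approximate identity of the hereditary subalgebra with support $q$, and set
$$y_j=(1-f_j)a(1-f_j)+2f_j-f_j^2\in A.$$
If $v$ is a unit vector in $qH$, then $(1-f_j)v\in qH$, so
$$\omega_v(y_j)\ge\|(1-f_j)v\|^2+\omega_v(2f_j-f_j^2)=1.$$
Hence any $\varphi$ in the weak\* closure of $S(p)$ satisfies $\varphi(y_j)\ge1$ for all $j$. Since $p$ is closed, $\varphi=\omega_w$ with $w\in pH\subset qH$ and $\|w\|\le1$. Now $f_jw\to w$, so $\varphi(y_j)\to\|w\|^2$. Therefore $\|w\|=1$ and $\varphi\in S(p)$. ∎

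## §4. Concluding Remarks

1. The space $J$ in the proof of Theorem 2.5 is the norm closed right ideal of $A^{**}$ generated by $A$. For $x\in J$ we have $\delta(p)\le\limsup\|(1-e_i)p\|\le\|p-x\|$, while $bp\in J$ for every $b\in P$. So $\delta(p)=\operatorname{dist}(p,J)$. Brown's formula thus says that a projection is exactly as far from $RC$ as it is from this right ideal.

2. The open and closed cases share one construction because Lemma 2.2 allows $b$ to be any positive contraction in $A$. The projection used for (1) in [5] is the range projection of $rp$, with $r$ a spectral projection. Such an $r$ usually lies outside $A$, and then $\varphi\mapsto\varphi(r\,\cdot\,r)$ need not be weak\* continuous.
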